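\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CE}{\mathcal E}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hyperbolic spin-field system: classification of waves]{Classification of equivariant and self-similar standing waves for a hyperbolic-hyperbolic spin-field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the weak solutions of the hyperbolic-hyperbolic modified Ishimori system that are standing waves, in the original or in similarity variables, and are equivariant under hyperbolic rotations with nonzero rotation number. No smallness, regularity or boundary condition is assumed. The inequality under which Lu, Nahmod and Zeng constructed such waves turns out to be necessary, and the waves are parametrized by four complex amplitudes. On $\Sp$ all amplitudes occur. On $\Hy$ there is a sharp threshold, at which an unbounded wave appears. Every circle of latitude of $\Hy$ is the limit of a self-similar profile. On $\Sp$ the limit circle of a nontrivial profile can collapse to a pole, but for at most one profile up to rotation.
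\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the symmetric solutions of the modified Ishimori system
\begin{equation}\label{sys}
\left\{\begin{aligned} & u_t=u\wedge_\pm (u_{xx}-u_{yy})+u_y\phi_x-u_x\phi_y,\\
&\phi_{xx}-\phi_{yy}=-2\langle u, u_x\wedge_\pm u_y\rangle_\pm .
\end{aligned}\right.
\end{equation}
The field $\phi$ is real. The spin $u=(u_0,u_1,u_2)$ takes values in the unit sphere $\Sp$ (upper sign) or in $\Hy=\{u_0^2-u_1^2-u_2^2=1,\ u_0>0\}$ (lower sign). With $\eta_\pm=\mathrm{diag}(\pm1,1,1)$, the products are $\langle u,v\rangle_\pm=u\cdot\eta_\pm v$ and $u\wedge_\pm v=\eta_\pm(u\times v)$. We drop the subscripts from now on.

Martina, Profilo, Soliani and Solombrino \cite{MPSS} introduced \eqref{sys} as a Hamiltonian variant of Ishimori's model \cite{Ish}. For the small data Cauchy problem for systems of this family we refer to \cite{HS} and, in the hyperbolic-elliptic case, to \cite{BIK,ZZ}.

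The system is invariant under hyperbolic rotations of the plane and under the rotations $R(\beta)$ of the target about $O=(1,0,0)$. The fixed points of the latter, $O$ and (on $\Sp$) $-O$, will be called poles. The cross $\{|x|=|y|\}$ cuts the plane into four cones, in which we use the coordinates of \cite{KNZ},
\[
a=\sqrt{|x^2-y^2|},\qquad \alpha=\frac12\log\frac{|x+y|}{|x-y|},\qquad \delta=\operatorname{sign}(x^2-y^2).
\]
Fix $(\mu,k,c)\in\R^3$. By a \emph{wave} we mean a weak solution which in each cone has the form
\begin{equation}\label{ansatz}
\phi=c\alpha+\psi(\tau),\qquad
u=\begin{cases}R(\mu t+k\alpha)W(\tau),& \tau=\log a,\\
R(\mu\log t+k\alpha)W(\tau),&\tau=\log (a/\sqrt t),\ t>0.\end{cases}
\end{equation}
The first line defines \emph{standing} waves and the second \emph{self-similar} waves. The profiles $W,\psi$ may differ from cone to cone.

Lu, Nahmod and Zeng \cite{LNZ} constructed waves of both kinds when $\mu kc\neq0$ and $b=\psi_\tau(-\infty)$ satisfies
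\begin{equation}\label{kappa}
\kappa^2:=-(k^2+bk)-\frac{c^2}4>0,
\end{equation}
and described their behavior at infinity. We know of no later improvement of their theorem. They construct profiles that are small up to a fixed value of $\tau$, although on $\Sp$ their analysis at infinity does not use this. Four questions remain open in their work.
\begin{itemize}
\item[(a)] Is \eqref{kappa} necessary? Assuming $W_\tau(-\infty)=0$, they exclude $k^2+bk>0$. For $c^2\ge-4(k^2+bk)>0$ they examine the unstable manifold only, and they leave $b=-k$ aside.
\item[(b)] Which profiles in $\Hy$ are global? They treat small ones with $\delta\mu<0$, and note that they cannot rule out nontrivial standing waves in the cones where $\delta\mu>0$.
\item[(c)] A self-similar profile approaches a circle of latitude. They expect that this circle is most likely not a pole, and on $\Sp$ confirm this for some parameters. Can it be a pole?
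\item[(d)] For standing waves on $\Sp$ with $\delta\mu>0$ they find an oscillating and a non-oscillating scenario at infinity. Does the second occur for a profile that starts at $O$?
\end{itemize}
The following theorem answers all four. Note that \eqref{kappa} forces $k\ne0$.

\begin{mthm}
Let $\mu,c\in\R$ and $k\neq0$. Consider either standing or self-similar waves.
\begin{enumerate}
\item The spin of every wave is continuous and maps the cross to one pole, which we normalize to be $O$. The limit $b=\psi_\tau(-\infty)$ exists and is the same in all cones. If the spin is not constant, then \eqref{kappa} holds, and in the $j$-th cone
\[
W_1+iW_2=e^{(\kappa-ic/2)\tau}(A_j+o(1))\quad\text{as }\tau\to-\infty,\qquad \kappa>0 .
\]
The number $b$ and the amplitudes $A_1,\dots,A_4\in\C$ determine the spin.
\item Fix $b$ satisfying \eqref{kappa}. On $\Sp$ every quadruple of amplitudes occurs. On $\Hy$ there are finite numbers $A_*(\pm1)$ such that a quadruple occurs if and only if $|A_j|\le A_*(\delta_j)$ for all $j$. One has $A_*(\delta)=0$ for standing waves with $\delta\mu\geq0$, and $A_*(\delta)>0$ in every other case. Profiles with $|A|<A_*$ are bounded, while $W_0\sim\lambda e^{2\tau}$ as $\tau\to\infty$ if $|A|=A_*>0$, with $\lambda$ given by \eqref{lambda}.
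\item Every bounded standing wave profile converges to a pole as $a\to\infty$. On $\Sp$, for each $\mu\ne0$, the non-oscillating scenario occurs for uncountably many $(b,c)$.
\item For every bounded self-similar profile there is a point $p$ such that
\[
u=R\big(k\alpha+\mu\log|x^2-y^2|\big)p+O\big(t/|x^2-y^2|\big)
\]
in its cone, and $p=O$ only if $A=0$. On $\Hy$ every point $p$ is attained, for each $b$ satisfying \eqref{kappa}. On $\Sp$, for each $b$, one has $p=-O$ for at most one value of $|A|$, and for none if $\delta c\le0$. For each $\mu$ and $\delta$, such a value does exist for uncountably many $(b,c)$.
\end{enumerate}
\end{mthm}

We add a few comments. The normalization in (1) is made with the rotation $\mathrm{diag}(-1,1,-1)$ of $\Sp$, which changes $(\mu,k)$ to $(-\mu,-k)$. The threshold waves in (2) have no counterpart in \cite{LNZ}; they map a cone onto all of $\Hy\setminus\{O\}$. Part (4) solves the Cauchy problem on $\Hy$ for singular data $R(k\alpha+\mu\log|x^2-y^2|)p_j$ of arbitrary size, chosen independently in the four cones. We do not prove that $p$ determines the profile. Standing waves with $k=0$ are classified in Subsection \ref{SS:radial}; self-similar waves with $k=0$ are not treated.

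The reduction to an ODE on the target, its energy and momentum identities, and the use of an unstable manifold at the cross come from \cite{LNZ}, which builds on \cite{DTZ,GSZ}. Our main tool is a closed equation \eqref{master} for the height of the profile and its primitive, reminiscent of the $\sigma$-form of Painlev\'e V \cite{JM}. In a suitable independent variable it obeys a comparison principle, which gives the sharp threshold. The resulting trichotomy, and the shooting argument that produces its middle case, are analogous to those of Hastings and McLeod for Painlev\'e II \cite{HM}; see also \cite{HJ}.

Section \ref{S:weak} derives the profile equation and the compatibility conditions. The classification is proved in Section \ref{S:class}. Sections \ref{S:stand} and \ref{S:self} treat the behavior at infinity in regular and in similarity variables. The exceptional profiles of parts (3) and (4) are constructed in Section \ref{S:exc}. The Main Theorem follows from Lemma \ref{L:red} and Main Theorems \ref{M1}--\ref{M4}.

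\section{Weak solutions, coordinates and compatibility}\label{S:weak}

\noindent{\bf Weak solutions.} We use the definition of \cite[Section 2]{LNZ}. Let $\xi=x+y$ and $\eta=x-y$. A pair $(u,\phi)$, with $u$ in the target a.e., is a weak solution if $u$, $\nabla u$, $\phi$, $u\wedge\nabla u$, $\phi\nabla u$ and $\langle u,u_\xi\wedge u_\eta\rangle$ are locally integrable and, in distributions,
\begin{equation}\label{weak}
\tfrac12u_t=(u\wedge u_\xi+\phi u_\xi)_\eta+(u\wedge u_\eta-\phi u_\eta)_\xi,\qquad
\phi_{\xi\eta}=\langle u,u_\xi\wedge u_\eta\rangle .
\end{equation}

\noindent{\bf Coordinates on the target.} Let $\ep=1$ for $\Sp$ and $\ep=-1$ for $\Hy$. Let $s$ be the distance from $O$, and $\p_\beta$ the generator of $R$. Put $\Gamma=|\p_\beta|=(W_1^2+W_2^2)^{1/2}$ and $F=\ep(1-W_0)$, so that $F=1-\cos s$ or $\cosh s-1$. With the complex structure $\CJ=W\wedge\cdot$ and the covariant derivative $D$,
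\[
\Gamma^2=F(2-\ep F),\qquad \p_\beta=\CJ\nabla F,\qquad D_X\nabla F=(1-\ep F)X .
\]
To handle both kinds of waves at once, put $\nu=0$ for standing waves, $\nu=\delta$ for self-similar waves, and
\[
\zeta=e^{2\tau},\quad m=\delta\mu,\quad B=-(k^2+bk),\quad \ell=(2+\ep)k^2,\quad g(F)=2BF+\ell F^2 .
\]
Thus $\kappa^2=B-c^2/4$. When this number is nonnegative, $\kappa$ is its nonnegative root.

\begin{lemma}\label{L:red}
In each cone the profiles of a wave are smooth, $\psi_\tau=b-2kF$ for a constant $b$, and
\begin{equation}\label{ode}
D_\tau W_\tau+\big(c-\tfrac12\nu\zeta\big)\CJ W_\tau=(B+\ell F+m\zeta)\nabla F .
\end{equation}
Conversely, these equations imply \eqref{sys} in the open cone. Moreover, the profiles of a wave satisfy
\begin{equation}\label{int}
\int_{-\infty}^0\big(|W_\tau|+|k|\Gamma\big)\,d\tau<\infty .
\end{equation}
The limit $W(-\infty)$ exists, is the same in the four cones, and is a pole if $k\ne0$.
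\end{lemma}

\begin{proof}
At fixed $t$ we have $2\xi\p_\xi=\p_\tau+\p_\alpha$ and $2\eta\p_\eta=\p_\tau-\p_\alpha$. In an open cone \eqref{weak} therefore reads
\begin{align*}
\delta a^2u_t&=(u\wedge u_\tau+\phi u_\alpha)_\tau-(u\wedge u_\alpha+\phi u_\tau)_\alpha,\\
\phi_{\tau\tau}-\phi_{\alpha\alpha}&=-2\langle u,u_\tau\wedge u_\alpha\rangle .
\end{align*}
Since $W\in W^{1,1}_{loc}$, the second equation gives $\psi_{\tau\tau}=-2kF_\tau$, so $\psi_\tau=b-2kF$ is continuous. The first becomes
\begin{equation}\label{ode2}
(W\wedge W_\tau)_\tau=\big(c-\tfrac12\nu\zeta\big)W_\tau+(B+\ell F+m\zeta)\p_\beta .
\end{equation}
Hence $W_\tau=-W\wedge(W\wedge W_\tau)$ is continuous, and smoothness follows by iteration. Applying $-\CJ$ gives \eqref{ode}. These steps are reversible.

Up to a rotation, $2\xi u_\xi=W_\tau+k\p_\beta$ and $2\eta u_\eta=W_\tau-k\p_\beta$. For almost every $(t,\eta)$ the function $u_\xi$ is integrable near $\xi=0$, and $d\xi/\xi=2\,d\tau$. The same holds with $\xi,\eta$ exchanged. This proves \eqref{int}, even with the Euclidean length of $W_\tau$. So $W(-\infty)$ exists, and $k\Gamma$ vanishes there. The limits in adjacent cones agree because $u$ is absolutely continuous on almost every coordinate line.
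\end{proof}

\begin{prop}[Compatibility]\label{P:glue}
In the $j$-th cone let $W$ be a solution of \eqref{ode} on $\R$ with constant $b_j$. Suppose that $|W_\tau|+|k|\Gamma=O(e^{\gamma\tau})$ at $-\infty$ for some $\gamma>0$, and that the four limits $W(-\infty)$ agree, and equal $O$ if $k\neq0$. Let
\begin{equation}\label{psi}
\psi=b_j\tau+d_j+\chi,\qquad \chi=-\int_{-\infty}^\tau 2kF\,d\tau' .
\end{equation}
Then \eqref{ansatz} is a weak solution if and only if all $b_j$ are equal and $\sum_j\delta_jd_j=0$.
\end{prop}

\begin{proof}
The functions $u,\chi$ are continuous, and on compact sets
\[
|\xi u_\xi|+|\eta u_\eta|\le C|\xi\eta|^{\gamma/2},\qquad |\chi|+|\xi\chi_\xi|+|\eta\chi_\eta|\le C|\xi\eta|^{\gamma}.
\]
Since $\phi$ has only logarithmic singularities, the integrability conditions hold. Integrate by parts on $\{|\xi|,|\eta|>h\}$. The boundary terms are $O(h^{\gamma/2}|\log h|)$. Hence the first equation of \eqref{weak} holds, and $\chi_{\xi\eta}=\langle u,u_\xi\wedge u_\eta\rangle$ in distributions.

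The remaining condition is $(\phi-\chi)_{\xi\eta}=0$, that is, $\phi-\chi=f_1(t,\xi)+f_2(t,\eta)$. In the $j$-th cone
\[
\phi-\chi=\tfrac12(b_j+c)\log|\xi|+\tfrac12(b_j-c)\log|\eta|+d_j-\tfrac12\nu^2b_j\log |t| .
\]
The condition says that the alternating sum over the corners of a rectangle vanishes. Taking one corner in each cone and varying the four sides gives the stated conditions. They are clearly sufficient.
\end{proof}

\noindent{\bf First integrals.} For a solution of \eqref{ode} let $E=|W_\tau|^2$ and $P=\langle W_\tau,\p_\beta\rangle$. Then
\begin{equation}\label{ids}
\begin{gathered}
E_\tau=2(B+\ell F+m\zeta)F_\tau,\qquad P_\tau=(\tfrac12\nu\zeta-c)F_\tau,\qquad \Gamma^2E=F_\tau^2+P^2,\\
F_{\tau\tau}=(1-\ep F)E+(B+\ell F+m\zeta)\Gamma^2+(c-\tfrac12\nu\zeta)P .
\end{gathered}
\end{equation}
If $W$ is bounded near $\tau=-\infty$, define
\[
\Sigma=\int_0^\zeta F\,d\zeta',\qquad N=\zeta F-\Sigma,\qquad\text{so that}\quad N_\tau=\zeta F_\tau,\quad N(-\infty)=0 .
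\]
Then $E-g(F)-2mN$ and $P+cF-\frac12\nu N$ are constant. We call $W$ \emph{balanced} if both vanish:
\begin{equation}\label{bal}
E=g(F)+2mN,\qquad P=\tfrac12\nu N-cF .
\end{equation}
A balanced solution continues as long as $F$ stays bounded. Where $F>0$ it satisfies
\begin{equation}\label{master}
F_\tau^2=F^2\,\Phi(F,N/F),\qquad \Phi(F,v):=(2-\ep F)(2B+\ell F+2mv)-(\tfrac12\nu v-c)^2 .
\end{equation}
Expanding and dropping $-\nu^2N^2/4$, we get for bounded $F$
\begin{equation}\label{rough}
F_\tau^2\le4\kappa^2F^2+CF^3+CF|N| .
\end{equation}
If $W$ is the profile of a wave and $W(-\infty)=O$, then $E$ has a limit at $-\infty$, which is zero by \eqref{int}. So $(W,W_\tau)\to(O,0)$, and $W$ is balanced.

\section{Classification of equivariant waves}\label{S:class}

Except in Subsection \ref{SS:radial}, we assume from now on that $k\ne0$ and that waves map the cross to $O$. Let $W^A$ be the solution of \eqref{ode} with amplitude $A$, constructed in Proposition \ref{P:local}. Put
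\begin{equation}\label{lambda}
\lambda=\frac{\sqrt{4m^2+\nu^2k^2}-2m}{4k^2}.
\end{equation}
Thus $\lambda>0$ if and only if $\nu\ne0$ or $m<0$, and otherwise $\lambda=0$.

\begin{mainthm}\label{M1}
The waves with nonconstant spin are exactly those given by $W=W^{A_j}$ and \eqref{psi}, where $b_j=b$ satisfies \eqref{kappa}, $\sum\delta_jd_j=0$, the $A_j$ are not all zero, and each $W^{A_j}$ is defined on $\R$. On $\Sp$ every $W^A$ is defined on $\R$. On $\Hy$ every $W^A$ with $A\neq0$ blows up at a finite $\tau$ if $\lambda=0$. If $\lambda>0$, there is $A_*\in(0,\infty)$ such that, on $\Hy$,
\begin{enumerate}
\item for $|A|<A_*$, $W^A$ is global and bounded;
\item for $|A|=A_*$, $W^A$ is global, $F_\tau>0$, and $F/\zeta\to\lambda$ as $\tau\to\infty$;
\item for $|A|>A_*$, $W^A$ blows up at a finite $\tau$.
\end{enumerate}
\end{mainthm}

\subsection{Solutions of \eqref{ode} near the cross}

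\begin{lemma}\label{L:nec}
Let $\kappa^2\le0$. A balanced solution with $W(-\infty)=O$ and $\int_{-\infty}\Gamma\,d\tau<\infty$ is constant.
\end{lemma}

\begin{proof}
Let $f=\sqrt F$ and $\bar f(\tau)=\sup_{\tau'\le\tau}f(\tau')$. Since $|N|\le\zeta\bar f^2$, \eqref{rough} gives $|f_\tau|\le C(\bar f^2+e^\tau\bar f)$ wherever $f>0$. If $W$ is not constant, there are arbitrarily negative $\tau_0$ with $f(\tau_0)=\bar f(\tau_0)=:f_0>0$. Once $Ce^{\tau_0}\le\frac14$, we get $f\ge f_0/2$ on $[\tau_0-(4Cf_0)^{-1},\tau_0]$. So $\int_{-\infty}^{\tau_0}f\,d\tau\ge(8C)^{-1}$ for all these $\tau_0$, contradicting integrability.
\end{proof}

The next proposition is a version for complex amplitudes of \cite[Subsection 4.2]{LNZ}.

\begin{prop}\label{P:local}
Let $\kappa>0$. The maximal solutions of \eqref{ode} with $(W,W_\tau)\to(O,0)$ at $-\infty$ form a family $W^A$, parametrized bijectively by
\[
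A=\lim_{\tau\to-\infty}e^{-(\kappa-ic/2)\tau}(W_1+iW_2)\in\C .
\]
They satisfy $|W_\tau|=O(e^{\kappa\tau})$ and $W^{e^{i\beta}A}=R(\beta)W^A$. They depend continuously on $A$, in $C^1$ on each closed half-line $(-\infty,\tau_1]$ of existence. If $c=0$, then $W^A(\cdot-\kappa^{-1}\log A)$ converges in the same sense, as $A\to+\infty$, to the solution of amplitude $1$ for $m=\nu=0$.
\end{prop}

\begin{proof}
Let $w=e^{ic\tau/2}(W_1+iW_2)$. By rotation invariance, \eqref{ode} and $\zeta_\tau=2\zeta$ form a smooth autonomous system for $(w,w_\tau,\zeta)$ near $0$, with linear part $w_{\tau\tau}=\kappa^2w$, $\zeta_\tau=2\zeta$. The origin is hyperbolic. By the unstable manifold theorem \cite{Ch}, the orbits tending to it as $\tau\to-\infty$ do so exponentially, and are those which eventually lie on a smooth invariant graph $w_\tau=\kappa w+h(w,\zeta)$ with $Dh(0,0)=0$. The $\zeta$-axis lies on this graph, so $h(0,\zeta)=0$.

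The function $q=e^{-\kappa\tau}w$ satisfies $q_\tau=e^{-\kappa\tau}h(e^{\kappa\tau}q,\zeta)$. Hence $|q_\tau|\le C(|w|+\zeta)|q|$, and $q$ has a limit $A$ at $-\infty$. On bounded sets the right side has Lipschitz constant $O(e^{\kappa\tau}+\zeta)$ in $q$, which is integrable. So the problem $q(-\infty)=A$ has a unique solution, depending continuously on $A$. The same is true with $\zeta=\sigma e^{2\tau}$, with continuous dependence on $\sigma\in[0,1]$. The last assertion is the case $\sigma=A^{-2/\kappa}\to0$.
\end{proof}

Together with Section \ref{S:weak}, these two results prove the first assertion of Main Theorem \ref{M1}. On $\Sp$ every $W^A$ is global because $F\le2$.

\subsection{Turning points}
Let $\kappa>0$ and $A>0$. Where $F>0$ put $\rho=F_\tau/F$ and $v=N/F$. By \eqref{ids} and \eqref{bal},
\begin{equation}\label{red}
F_\tau=\rho F,\qquad v_\tau=\rho(\zeta-v),\qquad 2\rho_\tau=F\Phi_F+(\zeta-v)\Phi_v,\qquad \rho^2=\Phi(F,v).
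\end{equation}
Here $\zeta-v=\Sigma/F>0$. As $\tau\to-\infty$,
\begin{equation}\label{start}
F\sim\tfrac12A^2\zeta^\kappa,\qquad \rho\to2\kappa,\qquad v/\zeta\to\kappa/(\kappa+1).
\end{equation}
The \emph{rising interval} $(-\infty,T_A)$ is the largest half-line on which $W^A$ exists and $\rho>0$. On it $F$ and $v$ increase and $0<v<\zeta$. Since $\Phi$ is concave in $v$,
\begin{equation}\label{conc}
\Phi(F,0)>0,\quad v\geq0,\quad \Phi(F,v)=0\qquad\Longrightarrow\qquad \Phi_v(F,v)<0 .
\end{equation}
On $\Hy$ we have $\Phi(F,0)\ge4\kappa^2+k^2F^2$. On $\Sp$ the set of $F\geq0$ with $\Phi(F,0)>0$ is an interval containing $0$. We call $A$ \emph{trapped} if $T_A<\infty$, $W^A$ is defined at $T_A$, and $\Phi(F(T_A),0)>0$.

\begin{lemma}\label{L:trap}
If $A$ is trapped, then $W^A$ is global and $F(\tau)<F(T_A)$ for $\tau\ne T_A$. The trapped amplitudes form an open set, on which $\sup F$ is locally bounded.
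\end{lemma}

\begin{proof}
At $T=T_A$ we have $\rho=0$, $\rho_\tau\le0$ and $\Phi_v<0$. If $\rho_\tau(T)=0$, then \eqref{red} gives $\rho_{\tau\tau}(T)=\zeta\Phi_v<0$, so $\rho<0$ just before $T$. This is false, and therefore $\rho_\tau(T)<0$.

Suppose $F$ returns to the value $F(T)$ for the first time at $T'>T$. Then
\[
N(T')-N(T)=\int_{\zeta(T)}^{\zeta(T')}(F(T)-F)\,d\zeta>0 .
\]
So $v(T')>v(T)$, and $\Phi(F(T),v(T'))<0$ by concavity. This contradicts \eqref{master}. Finally, $\rho$ changes sign at $T$, so the last assertion follows by continuous dependence.
\end{proof}

\begin{lemma}\label{L:small}
Let $\lambda>0$.
\begin{enumerate}
\item On $\Hy$, \eqref{red} has no solution on $\R$ with $\rho\ge0$, $0\le v\le\zeta$ and $F\ge0$ bounded. On $\Sp$ it has no such solution with $F\equiv0$.
\item On both targets all small $A>0$ are trapped, and $\sup F\to0$ as $A\to0$.
\end{enumerate}
\end{lemma}

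\begin{proof}
(1) Both $F$ and $v$ are nondecreasing. Since $\nu\neq0$ or $m<0$, the inequality $\Phi\ge0$ bounds $v$. So $(F,v,\rho)$ has a limit at $+\infty$, and the equation for $v$ shows that $\rho\to0$. By \eqref{conc}, $\Phi_v<0$ at the limit point. Then $\rho_\tau\to-\infty$, which is absurd.

(2) As $A\to0$, $F\to0$ uniformly on every half-line $(-\infty,\tau_1]$. By Lemma \ref{L:trap} it suffices to show that $T_A$ stays bounded above. Suppose $A_n\to0$ and $T_{A_n}\to\infty$. The relations $0<v<\zeta$ and \eqref{red} give local $C^1$ bounds for $(v,\rho)$. A subsequence then converges to a solution with $F\equiv0$ that is excluded by (1).
\end{proof}

\subsection{The threshold for global existence on $\Hy$}
Now $\ep=-1$ and $\ell=k^2$. If $\nu=0$ and $m\ge0$, then $\rho^2\ge4\kappa^2+k^2F^2$ on the rising interval. So $\rho$ cannot vanish, $F_\tau\ge|k|F^2$, and $W^A$ blows up. Assume from here on that $\lambda>0$.

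For each $A>0$ there are three possibilities: $A$ is trapped; or $T_A<\infty$ and $F\to\infty$ (\emph{blow-up}); or $T_A=\infty$. In the last case $F\to\infty$ by Lemma \ref{L:small}, and so $v=F^{-1}\int\zeta\,dF\to\infty$.

On the rising interval we may use $v\in(0,V_A)$ as the independent variable. Then
\begin{equation}\label{vsys}
\frac{d\log F}{dv}=\frac1{\zeta-v},\qquad \frac{d\tau}{dv}=\frac1{(\zeta-v)\sqrt{\Phi(F,v)}} .
\end{equation}

\begin{lemma}[Comparison]\label{L:comp}
Let $0<A_1<A_2$, and mark the corresponding quantities by subscripts. For $0<v<\min(V_1,V_2)$,
\[
\tau_2(v)<\tau_1(v),\qquad F_2(v)\ge(A_2/A_1)^2F_1(v).
\]
If $V_2\le V_1$, then $W^{A_2}$ blows up. This is the case whenever $A_1$ is not trapped.
\end{lemma}

\begin{proof}
By \eqref{start}, $\tau_1-\tau_2\to0$ and $F_2/F_1\to(A_2/A_1)^2$ as $v\to0$. Consider the largest interval $(0,v_0)$ on which $F_2>F_1$. The inequality $\Phi(F_1,v)>0$ implies $2B+k^2F_1+2mv>0$. Hence on this interval
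\begin{equation}\label{gap}
\rho_2^2-\rho_1^2=(F_2-F_1)\big(2B+k^2F_1+2mv+k^2(2+F_2)\big)\ge k^2F_2(F_2-F_1).
\end{equation}
By \eqref{vsys}, $\tau_1-\tau_2$ has positive derivative wherever it is nonpositive. Since it tends to $0$ as $v\to0$, it is positive on $(0,v_0)$. The first equation of \eqref{vsys} now shows that $F_2/F_1$ increases. Therefore $v_0=\min(V_1,V_2)$, and both inequalities hold.

If $V_2\le V_1$, then \eqref{gap} gives $\rho_2^2\ge k^2(1-A_1^2/A_2^2)F_2^2$ on the whole rising interval of $W^{A_2}$. This forces blow-up. If $A_1$ is not trapped, then $F_1\to\infty$ as $v\to V_1$, and $F_2\geq F_1$ rules out $V_2>V_1$.
\end{proof}

\begin{lemma}\label{L:blow}
The amplitudes $A>0$ for which $W^A$ blows up form a nonempty open set.
\end{lemma}

\begin{proof}
Choose $K$ so that $\Phi(F,v)\ge\frac12k^2F^2\ge9$ whenever $0\le v\le\zeta$ and $F\ge K(1+\zeta)$. We claim that $W^A$ blows up if and only if $F>K(1+\zeta)$ at some point. This is an open condition, and it is clearly necessary. If it holds at a point of the rising interval, then $\rho\ge3$ makes $F/(1+\zeta)$ increase. So it persists, and $F_\tau\ge|k|F^2/\sqrt2$ gives blow-up. If $A$ is trapped, then $F<K(1+\zeta)$ at $T_A$, where $\Phi=0$, and by Lemma \ref{L:trap} at all later times. The claim follows.

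Now compare a large amplitude $A$ with the amplitude $1$, and fix $v\in(0,V_1)$. If $V_A\le V_1$, Lemma \ref{L:comp} gives blow-up. Otherwise $F_A(v)\ge A^2F_1(v)>K(1+\zeta_1(v))>K(1+\zeta_A(v))$, and again $W^A$ blows up.
\end{proof}

The trapped amplitudes and the blow-up amplitudes are disjoint nonempty open subsets of $(0,\infty)$. Hence some $A_*$ belongs to neither set, and $T_{A_*}=\infty$. By Lemma \ref{L:comp} every $A>A_*$ gives blow-up. Every $A<A_*$ is trapped, since otherwise $W^{A_*}$ would blow up.

\subsection{Asymptotic behavior of the threshold profile}
Let $A=A_*$, so that $F,v\to\infty$. Put $Y=F/v$ and $q=\zeta/v$. Then
\begin{gather*}
\frac{\rho^2}{(2+F)v}=k^2Y+2m-\frac{\nu^2}{4Y}(1+o(1))+o(1),\\
(\log Y)_\tau=\rho(2-q),\qquad(\log q)_\tau=2-\rho(q-1).
\end{gather*}
The function $k^2Y+2m-\nu^2/(4Y)$ is increasing and vanishes at $Y=2\lambda$. Hence $\liminf Y\ge2\lambda$.

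Fix $\theta>0$. For large $\tau$, the inequality $Y\ge2\lambda+\theta$ implies $\rho\ge c_\theta F>2$, with a constant $c_\theta>0$. Since there is no blow-up, this inequality cannot hold on a half-line $[\tau_1,\infty)$. The region $\{Y\ge2\lambda+\theta,\ q\le2\}$ is forward invariant for large $\tau$, so the solution avoids it. Thus $Y_\tau<0$ whenever $Y\ge2\lambda+\theta$ and $\tau$ is large, and eventually $Y<2\lambda+\theta$.

We have shown that $F^2/N=Y\to2\lambda$. As a function of $F$, $N$ is convex with derivative $\zeta$. Comparing this derivative with the difference quotients between $F$ and $(1\pm\theta)F$, we obtain $\zeta\sim F/\lambda$. This completes the proof of Main Theorem \ref{M1}.

\subsection{Radial standing waves}\label{SS:radial}
For $k=0$, it is shown in \cite[Subsection 4.7]{LNZ} that no nontrivial standing wave has $(W,W_\tau)\to(O,0)$. Other values on the cross are possible, however.

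\begin{prop}
Let $k=0$. The spin of a standing wave is determined by $p=W(-\infty)$. Every $p$ occurs on $\Sp$, and on $\Hy$ if $\mu=0$. On $\Hy$ with $\mu\ne0$ only $p=O$ occurs.
\end{prop}

\begin{proof}
Here $B=\ell=0$. As before $E\to0$ at $-\infty$, and then $|E_\tau|\le C\zeta\sqrt E$ gives $W_\tau=O(\zeta)$. Use the variable $\sigma=\delta\zeta=x^2-y^2$ and a holomorphic coordinate $w$ centered at $p$, with Christoffel symbol $\gamma(w)$. Equation \eqref{ode} becomes
\[
\sigma w''+(1+\tfrac{ic}2)w'=Q:=\tfrac\mu4\nabla F(w)-\sigma\gamma(w)w'^2,\qquad w(0)=0 .
\]
For bounded $w'$ this is equivalent to $w'(\sigma)=\int_0^1\theta^{ic/2}Q(\theta\sigma)\,d\theta$. By contraction there is exactly one solution for small $\sigma$ of either sign. If these solutions are global, they give a wave by Proposition \ref{P:glue}. They are global on $\Sp$, and they are constant if $\mu=0$ or $p=O$.

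On $\Hy$, let $p\neq O$ and take a cone with $m>0$. There $2mN=E\ge0$ and $(\Sigma/\zeta)_\zeta=N/\zeta^2$, so $F\ge\Sigma/\zeta\ge F(p)>0$. Since $P=-c(F-F(p))$, \eqref{ids} gives $F_{\tau\tau}\ge m\zeta\Gamma^2-c^2F\ge F^2$ for large $\tau$. So the solution is not global.
\end{proof}

\section{Asymptotic behavior of standing waves near $a=\infty$}\label{S:stand}

In this section $\nu=0$ and $\zeta=a^2$. For $m\ne0$ let $\omega=\sqrt{|m|}$. Put $(O_m,\tilde F)=(O,F)$ if $m<0$, and $(O_m,\tilde F)=(-O,2-F)$ if $m>0$. By Main Theorem \ref{M1}, the case $m\geq0$ concerns only $\Sp$. Let
\[
\CE=\tfrac12|W_a|^2+\omega^2\tilde F .
\]

\begin{mainthm}\label{M2}
Let $W=W^A$ be global and bounded, with $A\neq0$.
\begin{enumerate}
\item If $m=0$, then $F$ is given by \eqref{static} with $C_1=2|A|^{-2}$. In particular $s=O(a^{-\kappa})$.
\item If $m\ne0$, then, apart from the exception in (3), $a\CE=I_\infty+O(a^{-1})$ for some $I_\infty>0$. In particular $\operatorname{dist}(W,O_m)=O(a^{-1/2})$.
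\item On $\Sp$ with $c=0$ and $m<0$, $W$ may instead converge to $-O$ exponentially in $a$. For every such choice of parameters, some amplitude has this property.
\end{enumerate}
\end{mainthm}

For $c\ne0$, part (2) follows from the finer expansions in \cite[Subsections 4.4--4.5]{LNZ}. The short proof below includes $c=0$ and gives a uniform estimate needed in Section \ref{S:exc}.

\subsection{The case $m=0$}
Here $\Phi=\Phi(F,0)=4\kappa^2+2(\ell-B)F-\ell F^2$. For any solution of \eqref{red} with $F>0$, the function $Y=1/F$ satisfies
\[
Y_{\tau\tau}=4\kappa^2(Y-Y_0),\qquad Y_\tau^2=4\kappa^2(Y-Y_0)^2-4\kappa^2Y_0^2-\ell,\qquad Y_0=\frac{B-\ell}{4\kappa^2}.
\]
Therefore
\begin{equation}\label{static}
1/F=Y_0+C_1e^{-2\kappa\tau}+C_2e^{2\kappa\tau},\qquad 16\kappa^2C_1C_2=\ell+4\kappa^2Y_0^2>0 .
\end{equation}

\subsection{The case $m\ne0$}
Let $\tilde g=g(F)-g(F(O_m))=O(\tilde F)$. By \eqref{ids},
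\[
\Big(\CE-\frac{\tilde g}{2a^2}\Big)_a=-\frac{|W_a|^2}a+\frac{\tilde g}{a^3}.
\]
So $\CE$ is bounded for $a\geq1$, and $\int_1^\infty|W_a|^2a^{-1}da<\infty$. Define
\[
I=a\CE-\frac{\tilde g}{2a}+\frac12\tilde F_a=a\CE+O(\CE).
\]
The formula for $F_{\tau\tau}$ in \eqref{ids}, with $P=-cF$, gives
\[
I_a=\frac\ep2\tilde F\big(\omega^2\tilde F-|W_a|^2\big)-\frac{\tilde F_a}{2a}+O\Big(\frac{\tilde F+c^2F}{a^2}\Big).
\]
Now $|\tilde F_a|\le\Gamma|W_a|\le C\CE$ and $|c|F=|P|\le a\Gamma|W_a|\le Ca\CE$. Hence, for $a\ge a_0$, we have $I>0$ and
\begin{equation}\label{I}
|I_a|\le\frac{CI(1+I)}{a^2},\qquad\text{that is,}\qquad \big|\p_a\log(1+1/I)\big|\le\frac C{a^2}.
\end{equation}
For fixed $m,k$, the constants $C,a_0$ depend only on bounds for $B$, $|c|$ and $F$. By \eqref{I}, $\log(1+1/I)$ has a finite limit. If this limit is zero, then $1/I=O(1/a)$ and $\liminf\CE>0$. So the conclusion of (2) holds as soon as $\liminf\CE=0$.

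Choose $a_n\to\infty$ with $\int_{a_n}^{a_n+1}|W_a|^2da\to0$. A subsequence of $W(a_n+\cdot)$ converges in $C^2[0,1]$ to a constant solution of $D_aW_a=m\nabla F$, that is, to a pole. If this pole is $O_m$, we are done. This settles $\Hy$. On $\Sp$ we must examine the other pole.

If $m>0$, then $E\ge0$ gives $\Sigma\le(\zeta+K)F$ with $K=(B+\ell)/m$. Since $\Sigma_\zeta=F$, the ratio $\Sigma/(\zeta+K)$ is nondecreasing. So $F$ stays away from $0$ as $a\to\infty$.

If $m<0$, let $\hat\Sigma=\int_0^\zeta(2-F)\,d\zeta'-g(2)/(2\omega^2)$. By \eqref{bal},
\[
0\le E=g(F)-g(2)+2\omega^2\big(\zeta(2-F)-\hat\Sigma\big).
\]
Hence $2-F\ge\hat\Sigma/\zeta$, and $\hat\Sigma/\zeta$ is nondecreasing. If $\hat\Sigma$ is ever positive, $F$ stays away from $2$ as $a\to\infty$. Otherwise $\int_0^\infty(2-F)\,d\zeta<\infty$, and $F\to2$ because $F_a$ is bounded. In this case the inequality
\[
c^2F^2\le\Gamma^2E\le C(2-F)\big(1+\zeta(2-F)\big)
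\]
forces $c=0$, as it would otherwise give $2-F\ge C^{-1}\zeta^{-1/2}$. For $c=0$ and $A>0$, uniqueness gives $W_2\equiv0$. The signed distance $\theta$ from $-O$ along this great circle tends to $0$ and satisfies $\theta_{aa}+\theta_a/a=(\omega^2+o(1))\theta$. The maximum principle gives $\theta=O(e^{-\omega a/2})$.

It remains to show that this case occurs. Let $c=0$, $m<0$, $A>0$, and write $W^A=(\cos s,\sin s,0)$ with $s$ real and $s(-\infty)=0$. The set of $A$ for which $s$ exceeds $\pi$ is open. It contains all large $A$ by Proposition \ref{P:local}, since $s_\tau^2=g(F)$ when $m=0$. It is disjoint from the trapped set, because $\Phi(2,0)=0$. The trapped set is open and nonempty, so some $A$ lies in neither. A nonconstant solution cannot reach $s=\pi$ without crossing it. For this $A$, therefore, $F$ increases on all of $\R$. It does not tend to $0$, so $W\to-O$. Main Theorem \ref{M2} is proved.

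\section{Equivariant standing waves in similarity variables}\label{S:self}

In this section $\nu=\pm1$ and $m=\nu\mu$.

\begin{mainthm}\label{M3}
If $W^A$ is global and bounded, then $R(-2\mu\tau)W^A(\tau)=p(A)+O(\zeta^{-1})$ for a point $p(A)$, and $p(A)\ne O$ for $A\ne0$.
\begin{enumerate}
\item On $\Hy$, $p$ maps the disc $\{|A|<A_*\}$ onto $\Hy$.
\item On $\Sp$, $p(A)=-O$ for at most one value of $|A|$. For this value
\begin{equation}\label{sum}
\int_0^\infty(2-F)\,d\zeta=4\nu c,
\end{equation}
so it does not exist if $\nu c\le0$.
\end{enumerate}
\end{mainthm}

Since $\mu\log t+2\mu\tau=\mu\log|x^2-y^2|$, this gives the expansion of $u$ in the Main Theorem. The convergence of $s$ to a positive limit at this rate was obtained in \cite[Subsection 5.2]{LNZ}, by a different argument, for the profiles considered there.

\subsection{Convergence at infinity}
Eliminating $N$ from \eqref{bal} gives the following identity of \cite{LNZ}:
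\begin{equation}\label{H}
|W_\tau-2\mu\p_\beta|^2=H(F):=g(F)+4\mu cF+4\mu^2\Gamma^2 .
\end{equation}
So $W_\tau$ is bounded if $W$ is. Let $U=R(-2\mu\tau)W$. By \eqref{ode2},
\[
U_\tau=\frac{2\nu}\zeta R(-2\mu\tau)\big[cW_\tau+(B+\ell F)\p_\beta-(W\wedge W_\tau)_\tau\big].
\]
Integrating the last term by parts, we obtain for $\tau<\tau'$, in the Euclidean norm,
\begin{equation}\label{U}
|U(\tau)-U(\tau')|\le Ce^{-2\tau}\sup_{[\tau,\tau']}\big(|W_\tau|+\Gamma\big).
\end{equation}
Thus $U=p+O(\zeta^{-1})$.

Suppose that $p$ is a pole at which $H$ vanishes. Then $|W_\tau|\le C\Gamma$ for large $\tau$ by \eqref{H}, and $\Gamma\le|U-p|$. So \eqref{U} gives $\sup_{[\tau,\infty)}\Gamma\le Ce^{-2\tau}\sup_{[\tau,\infty)}\Gamma$, and $W$ is constant. For $A\neq0$ we conclude that $p\ne O$, and that $p=-O$ implies $H(2)>0$.

\subsection{Limits in $\Hy$}
Let $z=\Sigma/\zeta$. Then $z_\zeta=N/\zeta^2$, $F=z+N/\zeta$, and $z\to F_*(A):=F(p(A))$. By \eqref{H} and \eqref{bal}, $|N|\le C(F+F^2)$ with $C$ independent of $A$. By Lemma \ref{L:trap}, the convergence of $z$ is therefore locally uniform in $A\in(0,A_*)$, and $F_*$ is continuous there. By Lemma \ref{L:small}, $F_*\to0$ as $A\to0$.

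Where $N<0$ we have $F<z$. Hence $z_\zeta\ge-C(z+z^2)/\zeta^2$ everywhere, and
\[
\log\big(1+1/F_*(A)\big)\le\log\big(1+1/z(\zeta)\big)+C/\zeta\qquad\text{for all }\zeta>0 .
\]
Let first $A\to A_*$ and then $\zeta\to\infty$. Since $z\to\infty$ for the threshold profile, we find that $F_*(A)\to\infty$ as $A\to A_*$. So $F_*$ takes every positive value. As $p(e^{i\beta}A)=R(\beta)p(A)$, part (1) follows.

\subsection{Profiles converging to $-O$}
Let $p=-O$. Then $2-F=O(\zeta^{-2})$ and $P\to0$. By \eqref{bal}, $N\to4\nu c$. Since $N=\int_0^\zeta(2-F)\,d\zeta'-\zeta(2-F)$, this proves \eqref{sum}.

For uniqueness let $Z=F_\tau+i(P-2\mu\Gamma^2)$ and $\Pi(F)=F(2-F)H(F)$. From \eqref{ids} and \eqref{H},
\[
|Z|^2=\Pi(F),\qquad Z_\tau=i\big(\tfrac12\nu\zeta-c-4\mu(1-F)\big)Z+\tfrac12\Pi'(F).
\]
Take two profiles with $p=-O$. For both, $Z=O(\zeta^{-1})$. Since $\Pi'(2)=-2H(2)\ne0$, for large $\tau$ we have
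\[
|F_1-F_2|\le C\big||Z_1|^2-|Z_2|^2\big|\le C\zeta^{-1}|Z_1-Z_2| .
\]
The coefficient of $Z$ in its equation is purely imaginary. Therefore
\[
\big|\p_\tau|Z_1-Z_2|^2\big|\le Ce^{-2\tau}|Z_1-Z_2|^2 .
\]
As $Z_1-Z_2\to0$, it follows that $Z_1=Z_2$ and $F_1=F_2$ for large $\tau$. Solutions of \eqref{ode} are analytic, so $F_1\equiv F_2$ and $|A_1|=|A_2|$. Main Theorem \ref{M3} is proved.

\section{Existence of the exceptional profiles on $\Sp$}\label{S:exc}

\begin{mainthm}\label{M4}
Fix $k\ne0$, $\mu\in\R$ and $\delta=\pm1$, and let the target be $\Sp$.
\begin{enumerate}
\item There are uncountably many $(b,c)$ satisfying \eqref{kappa} for which some self-similar profile $W^A$ converges to $-O$.
\item If $\delta\mu>0$, there are uncountably many $(b,c)$ satisfying \eqref{kappa}, with $c\neq0$, for which some standing wave profile $W^A$ has $I_\infty=2\omega|c|$. For this profile $a(\pi-s)^2\to2|c|/\omega$.
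\end{enumerate}
\end{mainthm}

Part (2) is the non-oscillating scenario of \cite[Main Theorem 2(2)]{LNZ}. In both parts we shoot backward from infinity and adjust the parameters until the solution is balanced. We use $(\kappa,c)$ as parameters in place of $(b,c)$. The reflection $W_2\mapsto-W_2$ changes $(c,\nu,m)$ to $(-c,-\nu,m)$. So it is enough to treat
\begin{equation}\label{cases}
\nu=1,\ m=\mu\in\R\qquad\text{and}\qquad \nu=0,\ m>0 .
\end{equation}

\subsection{Balanced solutions near the cross}

\begin{lemma}\label{L:entry}
Assume one of the cases \eqref{cases} and $0\le\kappa\le\frac12$. Let $W\not\equiv O$ be a balanced solution on $\R$. If $\kappa>0$, then $W=W^A$ for some $A\neq0$. If $\kappa=0$, then $c^2\le4\ell$.
\end{lemma}

\begin{proof}
We have $\Sigma>0$. At a zero of $F$ we would have $P=0$ and $N<0$, which contradicts \eqref{bal} in both cases. So $F>0$, and \eqref{red} holds on $\R$.

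We first show that $v=O(\zeta)$ at $-\infty$. By \eqref{rough}, $2\kappa\le1$ and $|N|\le\zeta F+\Sigma$, there are $f_0\in(0,2)$ and $C_0>0$ such that $|F_\tau|\le\frac32F+C_0\Sigma$ when $F\le f_0$ and $\zeta$ is small. Thus $Y=F+C_0\Sigma$ satisfies $Y_\tau\ge-\frac32Y$ as long as $Y\le f_0$. Since always $F\le2$, it follows that
\[
F(\tau')\le\frac2{f_0}Y(\tau)e^{\frac32(\tau-\tau')}\qquad\text{for all }\tau'\le\tau .
\]
Integration against $2e^{2\tau'}d\tau'$ gives $\Sigma\le C\zeta(F+C_0\Sigma)$. For small $\zeta$ we get $\Sigma\le C\zeta F$, and so $v=\zeta-\Sigma/F=O(\zeta)$. Consequently
\begin{equation}\label{near}
\rho^2=4\kappa^2+2(\ell-B)F-\ell F^2+O(\zeta).
\end{equation}

If $\kappa=0$ and $c^2>4\ell$, then $B>\ell$, and \eqref{near} gives $F=O(\zeta)$. Lemma \ref{L:nec} then gives $W\equiv O$, a contradiction.

Let $\kappa>0$. We have $\liminf_{\tau\to-\infty}F=0$. Otherwise translates of $(F,\rho)$ would converge to a solution of the equations for $m=\nu=0$ with $\inf_\R F>0$, contrary to \eqref{static}. By \eqref{near} there are $f_1>0$ and $\tau_0$ such that $|\rho|\ge\kappa$ whenever $F\le f_1$ and $\tau\le\tau_0$. Take $\tau_0\geq\tau_n\to-\infty$ with $F(\tau_n)\le f_1$. If $\rho(\tau_n)<0$ for all $n$, then $F(\tau_0)\le f_1e^{-\kappa(\tau_0-\tau_n)}\to0$, which is impossible. So $\rho(\tau_n)>0$ for some $n$, and then $\rho\ge\kappa$ on $(-\infty,\tau_n]$. Hence $F\to0$ and $E\to0$ at $-\infty$, and Proposition \ref{P:local} applies.
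\end{proof}

Let $c_1=2\sqrt\ell+8|m|$. For $\theta\in(0,\frac12]$ let $L_\theta$ be the segment in the $(\kappa,c)$-plane from $(\theta,0)$ to $(0,c_1+\theta)$. These segments are disjoint, so it suffices to find a suitable point on each. At the endpoint with $\kappa=0$ we have $\Phi(F,0)\le0$, that is,
\begin{equation}\label{end}
\Gamma^2g(F)\le c^2F^2\qquad(0\le F\le2).
\end{equation}

\subsection{Self-similar profiles}
Let $\nu=1$. For $(\kappa,c)\in L_\theta$ and $T\in\R$, solve \eqref{ode} with
\[
W(T)=-O,\qquad W_\tau(T)=\sqrt{\max\{H(2),0\}}\,(0,1,0),
\]
where $H(2)=4\kappa^2+c^2+4\ell+8\mu c$. The solution is global by the first identity in \eqref{ids}. The constant
\[
d:=P+cF-\tfrac12N=2c-\tfrac12\int_0^{\zeta(T)}(2-F)\,d\zeta
\]
depends continuously on $(\kappa,c)$. If $H(2)\le0$, then $W\equiv-O$ and $d=2c>0$. If $H(2)>0$, evaluation at $T$ gives $E=g(F)+2\mu N+4\mu d$. So $d=0$ implies that $W$ is balanced.

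At both endpoints of $L_\theta$ we have $H(2)>0$. At $c=0$, clearly $d<0$. At the other endpoint we claim that $d\ge0$. Let $F$ be a limit value of $F(\tau)$ as $\tau\to-\infty$. From $P^2\le\Gamma^2E$ and \eqref{end},
\[
(d-cF)^2\le\Gamma^2(g(F)+4\mu d)\le c^2F^2+8|\mu d|F .
\]
Since $c>4|\mu|$, this is impossible for $d<0$. Hence, for each $T$, some point of $L_\theta$ gives a balanced solution with $W(T)=-O$.

By \eqref{H} and \eqref{U}, these solutions satisfy $|W_\tau|\le C$, and $|W(\tau)+O|\le Ce^{-2\tau}$ for $\tau\le T$, uniformly in $T$. Let $T\to\infty$ along a subsequence. We obtain a point of $L_\theta$ and a solution on $\R$ that converges to $-O$. It is balanced, by dominated convergence in $\Sigma$. Lemma \ref{L:entry} excludes the endpoint $\kappa=0$ and shows that the solution is some $W^A$. This proves (1).

\subsection{Standing wave profiles}
Let $\nu=0$ and $m=\omega^2>0$. For $(\kappa,c)\in L_\theta$ and large $T$, prescribe data at $a=T$ as follows. Let $W$ lie on a fixed meridian at distance $(2c/(\omega T))^{1/2}$ from $-O$, and let $W_\tau=-cF\Gamma^{-2}\p_\beta$. These data extend continuously to $(-O,0)$ at $c=0$. The solution has $P\equiv-cF$, and
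\[
I(T)=2\omega c+O(T^{-1})
\]
uniformly on $L_\theta$.

The constant $d:=E-g(F)-2mN$ is continuous on $L_\theta$ and equals $-g(2)<0$ at $c=0$. At the other endpoint, a limit value $F$ at $\tau=-\infty$ satisfies $g(F)+d\ge0$ and $c^2F^2\le\Gamma^2(g(F)+d)$. If $d<0$, the second inequality and \eqref{end} force $F=0$, which contradicts the first. So $d$ vanishes somewhere on $L_\theta$, and there the solution is balanced.

The proof of \eqref{I} used only \eqref{ids} and $P=-cF$, so it applies to these solutions with uniform constants. It shows first that $I$ is bounded on $[a_1,T]$, for some $a_1$ independent of $T$, and then that $|I(a)-2\omega c|\le C/a$ there. Let $T\to\infty$ along a subsequence. We obtain a point of $L_\theta$ and a balanced solution on $\R$ with $I\to2\omega c$; in particular $W\to-O$. By Lemma \ref{L:entry}, $\kappa>0$ and $W=W^A$. Since $I_\infty>0$ by Main Theorem \ref{M2}, we have $c>0$.

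Finally, let $w=\sqrt a\,(\pi-s)$. Using $|W_a|^2=s_a^2+c^2F^2/(a\Gamma)^2$, we find
\[
a\CE=\frac a2s_a^2+\frac12\Big(\omega w-\frac{2c}w\Big)^2+2\omega c+O(a^{-1}).
\]
Hence $w^2\to2c/\omega$. This completes the proof of Main Theorem \ref{M4}.

\end{document}
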